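\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Counting rational maps with prescribed multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count rational maps of degree $d$ having $2d-2$ cycles with given periods and multipliers. This number is the degree of the multiplier map, and it is also the number of hyperbolic components with that many attracting cycles. Kiwi and Rees determined it for $d=2$, and Gauthier, Okuyama and Vigny found its order of growth for all $d$. We give a closed formula in every degree when $d$ of the cycles are fixed points and the other periods are arbitrary. It counts the polynomials for which Newton's method has the largest possible number of superattracting cycles besides the roots. For cubic maps we also solve the case of two fixed points.
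\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a degree $d\geq 3$, a tuple of periods $\bn=(n_1,\ldots,n_{2d-2})$, and a tuple $\lambda\in\CC^{2d-2}$. Up to conjugation, how many rational maps $f$ of degree $d$ have distinct cycles $O_1,\ldots,O_{2d-2}$ such that $O_i$ has exact period $n_i$ and multiplier $\lambda_i$? The moduli space of rational maps has dimension $2d-2$, so the answer is finite for general $\lambda$. We denote it by $N_d(\bn)$. The cycles are labeled, that is, we count conjugacy classes of tuples $(f;O_1,\ldots,O_{2d-2})$.

The answer is the same for every $\lambda$ in the unit polydisk (Lemma~\ref{lem:polydisk}). Hence $N_d(\bn)$ is also the number of hyperbolic components with $2d-2$ labeled attracting cycles of periods $\bn$.

The analogous problem in degree two was solved by Kiwi and Rees \cite{KR}. For polynomials, see Sugiyama \cite{Su} for fixed points and Gauthier and Vigny \cite{GV} for longer cycles. For rational maps of higher degree the following is known.

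\begin{thm}[\cite{Go,GOV}]
\label{thm:known}
\begin{enumerate}
\item[{\rm (i)}] The multipliers of any $2d-2$ distinct cycles, at most $d$ of which are fixed points, are algebraically independent.
\item[{\rm (ii)}] As $\min n_i\to\infty$, the ratio $N_d(\bn)/d^{\,n_1+\cdots+n_{2d-2}}$ tends to a positive limit, which up to normalization is the mass of the bifurcation measure.
\end{enumerate}
\end{thm}

Hutz and Tepper \cite{HT} studied cubic maps with periods $(1,1,1,2)$ by computer. We are not aware of an exact formula valid in every degree for any family of periods. We find one when the number of fixed points is $d$, the largest number allowed by the holomorphic index formula. Let $\mu$ be the M\"obius function, and set
$$\nu_d(n)=\sum_{k\mid n}\mu(n/k)\,d^k,\qquad
M_d(n_1,\ldots,n_r)=\prod_{i=1}^r\Big(\nu_d(n_i)-n_i\cdot\#\{j<i: n_j=n_i\}\Big).$$

\begin{thm}
\label{thm:main}
For all $d\geq 3$ and $n_1,\ldots,n_{d-2}\geq 2$,
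\begin{equation}
\label{eqn:main}
N_d(\underbrace{1,\ldots,1}_{d},n_1,\ldots,n_{d-2})=(d-2)!\,M_d(n_1,\ldots,n_{d-2}).
\end{equation}
\end{thm}

The factor $M_d$ is the number of ways to choose points of exact periods $n_1,\ldots,n_{d-2}$ in distinct cycles of the shift on $d$ symbols. We prove more generally that every pattern of periodic critical points occurs $(d-2)!$ times as often as it does in the shift (Proposition~\ref{prop:portrait}).

The theorem has a meaning for root finding. The Newton map $z-P(z)/P'(z)$ of a polynomial $P$ of degree $d$ can have attracting cycles other than the roots, and Newton's method fails on their basins \cite{Sm}. There are at most $d-2$ such cycles, and Hurley \cite{Hu} showed that this bound is attained. Postcritically finite Newton maps have been classified by graphs in \cite{LMS}. We can enumerate the extremal ones.

\begin{cor}
\label{cor:newton}
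Let $n_1,\ldots,n_{d-2}\geq 2$. Consider tuples $(P;O_1,\ldots,O_{d-2})$, where $P$ has degree $d$ and the $O_i$ are distinct superattracting cycles of its Newton map of exact periods $n_i$. Up to affine changes of variable and scaling of $P$, there are exactly
$$\frac{M_d(n_1,\ldots,n_{d-2})}{d(d-1)}$$
such tuples.
\end{cor}

For $d=3$ and period two this number is $1$, and the polynomial is the familiar $z^3-2z+2$. For $d=4$ and periods $(2,3)$ it is $60$.

With one fixed point fewer, the answer is no longer a simple product. We determine it for cubic maps. Let $\theta(q)=\sum_{k\mid q}\mu(q/k)(2^k-1)$, and define
\begin{gather*}
e_q(k)=\sum_{0<j<k/q}3^{\,k-1-jq}+
\begin{cases}1&\text{if } q\mid k,\\ 0&\text{otherwise,}\end{cases}\\
\bar e_q(n)=\sum_{k\mid n}\mu(n/k)\,e_q(k),\qquad
\gamma_q(n)=\sum_{k\mid n}\mu(n/k)\,\frac nk\sum_{i=1}^{k-1}e_q(i)\,e_q(k-i).
\end{gather*}
Since $e_q(k)=0$ for $q>k$, the first two sums over $q$ below are finite.

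\begin{thm}
\label{thm:cubic}
Let $m,n\geq 2$.
\begin{enumerate}
\item[{\rm (i)}] If $m\neq n$, then
$$N_3(1,1,m,n)=\tfrac23\,\nu_3(m)\,\nu_3(n)-\sum_{q\geq1}\theta(q)\,\bar e_q(m)\,\bar e_q(n).$$
\item[{\rm (ii)}] For equal periods,
$$N_3(1,1,n,n)=\tfrac23\,\nu_3(n)\big(\nu_3(n)-n\big)-\sum_{q\geq1}\theta(q)\big(\bar e_q(n)^2-\gamma_q(n)\big).$$
\item[{\rm (iii)}] As $m,n\to\infty$,
$$\frac{N_3(1,1,m,n)}{3^{m+n}}\longrightarrow \frac23-\frac19\sum_{q\geq1}\frac{\theta(q)}{(3^q-1)^2}=0.634\ldots$$
\end{enumerate}
\end{thm}

For $(m,n)=(2,2),(2,3),(2,4),(3,3)$ the values are $14$, $90$, $270$, $316$. The two theorems together settle the cubic case whenever at least two of the cycles are fixed points.

As in \cite{KR,GV}, we take $\lambda=0$, write the periodicity of the critical points as equations on a compact parameter space, and apply B\'ezout's theorem. Thurston's rigidity makes the solutions in the interior reduced, so the issue is the contribution of degenerate maps. In the setting of Theorem~\ref{thm:main} it vanishes, because every degeneration creates an attracting fixed point with nonzero multiplier, and this forces a critical orbit to be infinite. In the setting of Theorem~\ref{thm:cubic} there are solutions on the boundary. The same principle, applied after a rescaling, computes their multiplicities, and these give the sums over $q$.

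We do not determine $N_d(\bn)$ for all $\bn$. The cases of fewer than $d$ fixed points for $d\geq4$, and of fewer than two for $d=3$, remain open. There a zero and a pole can cancel at a point of a superattracting cycle of period greater than one, and our rescaling argument does not apply.

Section~\ref{sec:prelim} collects the facts from dynamics that we need. In Section~\ref{sec:newton} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:newton}. In Section~\ref{sec:cubic} we prove Theorem~\ref{thm:cubic}. The proofs do not use Theorem~\ref{thm:known}.

\section{Multipliers and critical orbits}
\label{sec:prelim}

If all critical orbits of a rational map of degree at least two are finite, then each of its cycles is superattracting or repelling \cite[Corollary 14.5]{Mi1}. We use this in the following form.

\begin{lem}
\label{lem:fatou}
If a rational map of degree at least two has a fixed point whose multiplier $\lambda$ satisfies $0<|\lambda|\leq1$, then one of its critical points has an infinite forward orbit.
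\end{lem}

The next lemma is standard (compare \cite{GOV}). It reduces our problem to the case $\lambda=0$.

\begin{lem}
\label{lem:polydisk}
For every $\lambda\in\DD^{2d-2}$ there are exactly $N_d(\bn)$ conjugacy classes of tuples $(f;O_1,\ldots,O_{2d-2})$ with periods $\bn$ and multipliers $\lambda$.
\end{lem}

\begin{proof}
Take such a tuple. The immediate basin of each $O_i$ contains a critical point. Hence it contains exactly one, this point is simple, and $f$ is hyperbolic. The first return map of a periodic Fatou component has only one critical value, so pulling back a small disk around the attracting point exhausts the component by disks. The other Fatou components are unbranched covers of the periodic ones. Thus all Fatou components are simply connected, and the Julia set is connected.

An automorphism of the tuple fixes all $2d-2\geq4$ critical points and is trivial. Therefore ordering the $d+1$ fixed points of $f$ multiplies the count by exactly $(d+1)!$.

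In the moduli space of maps with ordered fixed points, a hyperbolic component with connected Julia set is homeomorphic to the space of Blaschke products that model its dynamics on the critical Fatou components \cite[Section 9]{Mi2}. In our case the model consists of $2d-2$ quadratic Blaschke products fixing the origin, each determined by its multiplier. So the multipliers map each such component homeomorphically onto $\DD^{2d-2}$, and the count is constant on the polydisk. It is a constructible function of $\lambda\in\CC^{2d-2}$, so this constant is its general value.
\end{proof}

Let $\sigma$ be a permutation of a finite set of indices, and attach an integer $k_i\geq0$ to each index. We call $(\sigma,k)$ \emph{admissible} if the sum of the $k_i$ over each cycle of $\sigma$ is positive. The relations
\begin{equation}
\label{eqn:relations}
f^{k_i}(c_i)=c_{\sigma(i)}
\end{equation}
then force every $c_i$ to be periodic. Their transversality is a form of Thurston's infinitesimal rigidity \cite{DH}, and the argument below follows Epstein's approach (see \cite{BE}). We include it because we allow the marked critical points to coincide.

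\begin{lem}
\label{lem:rigid}
Suppose that $f$ has critical divisor $c_1+\cdots+c_{2d-2}$ and satisfies \eqref{eqn:relations} for an admissible pair. Suppose that the union $A$ of the critical orbits has at least three points. Let $(f_t,c_i(t))$ be a deformation over $\CC[t]/(t^2)$ such that $f_t$ has critical divisor $\sum c_i(t)$ and \eqref{eqn:relations} still holds. Then the deformation is induced by an infinitesimal M\"obius conjugation.
\end{lem}

\begin{proof}
Choose a coordinate with $\infty\notin A$. Let $c$ be a critical point of local degree $m$, and let $\bar c(t)$ be the mean of the $m-1$ points $c_i(t)$ with $c_i=c$. Modulo $t^2$, the product of the corresponding factors $z-c_i(t)$ equals $(z-\bar c(t))^{m-1}$. Hence $f_t(z)-f_t(\bar c(t))$ is a unit times $(z-\bar c(t))^m$. Moreover, $f_t$ takes the same value on all first order deformations of $c$.

For $x\in A$ write $x=f^l(c)$ with $c$ critical and $l\geq1$ minimal, and put $x_t=f_t^l(\bar c(t))$. Then $f_t(x_t)=f(x)_t$ for all $x\in A$. If $k_i\geq1$, then \eqref{eqn:relations} gives $c_{\sigma(i)}(t)=(c_{\sigma(i)})_t$. If $k_i=0$, it gives $c_{\sigma(i)}(t)=c_i(t)$. By admissibility, $c_i(t)=(c_i)_t$ for all $i$. Therefore near each $x\in A$, of local degree $m\geq1$, we have
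\begin{equation}
\label{eqn:local}
f_t(z)=f(x)_t+(z-x_t)^m\cdot(\text{unit}).
\end{equation}

Let $\tau(x)$ be the velocity of $x_t$, and extend $\tau$ to a holomorphic vector field near $A$. The meromorphic vector field $\xi=\dot f/f'$ has poles only at critical points. By \eqref{eqn:local}, $\xi=f^*\tau-\tau+O(z-x)$ near each $x\in A$.

Let $Q$ be the space of quadratic differentials with at most simple poles, all lying in $A$. For $\phi\in Q$ set $\langle\phi,\tau\rangle=\sum_{x\in A}{\rm Res}_x(\phi\tau)$. The pushforward $f_*$ preserves $Q$, and the residue theorem for the one-form $\phi\xi$ gives
$$\langle f_*\phi-\phi,\tau\rangle=0.$$

Suppose that $f_*\phi=\phi$. Then $|\phi|\leq f_*|\phi|$, and these measures have the same finite mass, so $|\phi|$ is invariant. Take a small neighborhood $V$ of a critical cycle with $f(\overline V)\subset V$. The nonempty open set $f^{-1}(V)\setminus\overline V$ has measure zero for $|\phi|$, so $\phi=0$. Thus $f_*-{\rm id}$ is bijective on $Q$, and $\tau$ annihilates $Q$.

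By Serre duality, $\tau|_A$ is the restriction of a global holomorphic vector field. After an infinitesimal conjugation we may assume that $\tau|_A=0$. Then $\xi$ is holomorphic with at least three zeros, so $\xi=0$.
\end{proof}

\section{The maximal number of fixed points}
\label{sec:newton}

In this section we prove Theorem~\ref{thm:main}. Put $r=d-2$.

Suppose that $f$ has $d$ distinct superattracting fixed points $x_1,\ldots,x_d$. There is exactly one more fixed point. It is simple, and we place it at $\infty$. The function $1/(z-f(z))$ vanishes at $\infty$, and its poles are the $x_j$, each simple with residue $1$. Hence
$$f(z)=z-\frac{P(z)}{P'(z)},\qquad P(z)=\prod_{j=1}^d(z-x_j).$$
Conversely, distinct points $x_j$ define such a map of degree $d$. The Wronskian of $zP'-P$ and $P'$ is $PP''$, so the critical divisor consists of the $x_j$ and the $r$ roots of $P''$.

We translate so that $\sum x_j=0$. Let $\PP^{2r}$ be the projective space of tuples $(x_1,\ldots,x_d,c_1,\ldots,c_r)$ with $\sum x_j=0$. Let $Y\subset\PP^{2r}$ be defined by
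\begin{equation}
\label{eqn:Y}
P''(z)=d(d-1)\prod_{i=1}^r(z-c_i).
\end{equation}
Comparing coefficients gives $r$ homogeneous equations, of degrees $1,\ldots,r$. Let $Y^\circ\subset Y$ be the locus where the $x_j$ are distinct. Its points are the conjugacy classes of maps with $d$ labeled superattracting fixed points and a labeling of the remaining $r$ critical points.

To iterate over all of $Y$ we use the homogeneous lift
$$F(Z,W)=\big(W^d\,(zP'-P)(Z/W),\ W^d\,P'(Z/W)\big).$$
Its two components have a common zero in $\PP^1$ exactly at the multiple roots of $P$. Write $F^k(c_i,1)=(Z_k(c_i),W_k(c_i))$. By induction, these are homogeneous polynomials in $(x,c)$ of degrees $d^k$ and $d^k-1$. For an admissible pair $(\sigma,k)$ on $\{1,\ldots,r\}$, consider the equations
\begin{equation}
\label{eqn:system}
Z_{k_i}(c_i)-c_{\sigma(i)}W_{k_i}(c_i)=0,\qquad i=1,\ldots,r.
\end{equation}
They have degrees $d^{k_i}$, and on $Y^\circ$ they are the relations \eqref{eqn:relations}. Degenerate lifts of this kind were studied in general in \cite{De}, and for Newton maps in \cite{NP}.

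\begin{lem}
\label{lem:noboundary}
Every solution of \eqref{eqn:system} in $Y$ lies in $Y^\circ$.
\end{lem}

\begin{proof}
Take a solution at which $P$ has a root of multiplicity $m\geq2$. If this were the only root, then all $x_j$ and $c_i$ would vanish. So $P$ has $e\geq2$ distinct roots, and after cancellation $g=z-P/P'$ is a rational map of degree $e$. The multiple root is a fixed point of $g$ with multiplier $1-1/m$. By Lemma~\ref{lem:fatou}, $g$ has a critical point $c$ with infinite orbit.

The roots of $P$ and the point $\infty$ are fixed by $g$, so the orbit of $c$ avoids them. In particular $P(c)P'(c)\neq0$. Since $g'=PP''/(P')^2$, we have $c=c_i$ for some $i$. The orbit also avoids the common zeros of $F$, so $F^k(c_i,1)$ is nonzero and represents $g^k(c_i)$ for all $k$. The $i$-th equation now says that $c_{\sigma(i)}=g^{k_i}(c_i)$, and this point again has an infinite orbit. Repeating the argument around the cycle of $\sigma$ shows that $c_i$ is periodic under $g$, a contradiction.
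\end{proof}

\begin{prop}
\label{prop:bezout}
For every admissible pair, exactly $r!\,d^{\,k_1+\cdots+k_r}$ points of $Y^\circ$ satisfy \eqref{eqn:relations}.
\end{prop}

\begin{proof}
The $2r$ equations \eqref{eqn:Y} and \eqref{eqn:system} define a subscheme of $\PP^{2r}$, supported in $Y^\circ$ by Lemma~\ref{lem:noboundary}. A tangent vector to it gives a deformation as in Lemma~\ref{lem:rigid}, where we also mark the critical points $x_j$ with the relations $f(x_j)=x_j$. This deformation is an infinitesimal conjugation. It preserves the simple fixed point $\infty$ and the condition $\sum x_j=0$, so it is a scaling, and the tangent vector is zero. The subscheme is therefore finite and reduced, and B\'ezout's theorem gives the count.
\end{proof}

It remains to separate the solutions by the pattern of their critical orbits. A \emph{portrait} is an isomorphism class of finite sets with a permutation and $r$ labeled points, not necessarily distinct, that meet every cycle. Any $r$-tuple of periodic points of a map has a portrait, carried by the union of their orbits. A portrait $\pi'$ is a \emph{quotient} of $\pi$ if there is an equivariant map from $\pi$ to $\pi'$ that respects the labels. Such a map is onto, so a quotient other than $\pi$ has fewer points than $\pi$.

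Let $Y(\pi)$ be the number of points of $Y^\circ$ at which $(c_1,\ldots,c_r)$ is periodic with portrait $\pi$. Let $\Sigma(\pi)$ be the number of $r$-tuples of periodic points with portrait $\pi$ for the shift on $\{1,\ldots,d\}^{\mathbb Z}$.

\begin{prop}
\label{prop:portrait}
For every portrait $\pi$ we have $Y(\pi)=(d-2)!\,\Sigma(\pi)$.
\end{prop}

\begin{proof}
On a cycle of $\pi$ of length $n$, list the labels $i_1,\ldots,i_s$ in the order of their positions $0=t_1\leq\cdots\leq t_s<n$. Put $i_{s+1}=i_1$ and $t_{s+1}=n$. Setting $\sigma(i_j)=i_{j+1}$ and $k_{i_j}=t_{j+1}-t_j$ on each cycle defines an admissible pair.

For any map, a tuple of points satisfies \eqref{eqn:relations} for this pair if and only if the points are periodic and their portrait is a quotient of $\pi$. For the shift there are $d^{\,k_1+\cdots+k_r}$ such tuples, because each cycle of $\pi$ of length $n$ contributes the choice of a fixed point of the $n$-th iterate. Proposition~\ref{prop:bezout} now gives
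$$\sum_{\pi'}Y(\pi')=r!\sum_{\pi'}\Sigma(\pi'),$$
where $\pi'$ runs over the quotients of $\pi$. The claim follows by induction on the number of points of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:polydisk} we may take all multipliers to be zero. Each of the $2d-2$ cycles then contains exactly one critical point. So the required number is $Y(\pi)$, where $\pi$ consists of $r$ cycles of lengths $n_1,\ldots,n_r$ with one label on each. The shift has $\nu_d(n)$ points of exact period $n$. Choosing the $r$ points one after another, each outside the cycles already used, gives $\Sigma(\pi)=M_d(n_1,\ldots,n_r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:newton}]
If $P$ has a single distinct root, its Newton map is an affine contraction. If $P$ has $e\geq2$ distinct roots, its Newton map has degree $e$ and $e$ attracting fixed points, hence at most $e-2$ other attracting cycles. So the polynomials in question have simple roots.

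Our tuples are then the orbits of the group $S_d$, acting on the tuples counted in \eqref{eqn:main} by relabeling the fixed points. The action is free. Indeed, an automorphism of the Newton map that preserves $O_1$ fixes the three distinct points $\infty$, $c_1$ and $f(c_1)$. Dividing \eqref{eqn:main} by $d!$ gives the result.
\end{proof}

\section{Cubic maps with two fixed points}
\label{sec:cubic}

In this section we prove Theorem~\ref{thm:cubic}. Let $U$ be the space of conjugacy classes of cubic maps with labeled critical points $x_1,x_2,c_1,c_2$, where $x_1,x_2$ are distinct fixed points, both different from $c_1$ and $c_2$.

Normalize $(x_1,x_2,c_1)=(0,\infty,1)$. Then $f$ is a multiple of $z^2(z-p)/(z-w)$ with distinct $p,w\in\CC^*$, and $c_1,c_2$ are the roots of $2z^2-(p+3w)z+2pw$. It follows that $w=(2-p)/(3-2p)$. Thus $U$ consists of the maps
\begin{equation}
\label{eqn:family}
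f(z)=y\,\frac{z^2(z-p)}{(3-2p)z+p-2},\qquad p\in\CC\setminus\{0,1,\tfrac32,2\},\quad y\in\CC^*,
\end{equation}
with $f(1)=y$ and $c_2=p(2-p)/(3-2p)$. Normalizing $c_2=1$ instead gives a map of the same form with parameters
\begin{equation}
\label{eqn:swap}
p'=\frac{3-2p}{2-p},\qquad y'=\frac{p^2}{(3-2p)^2}\,y.
\end{equation}
We compactify $U$ by the surface $S\subset(\PP^1)^3$ with equation $(3-2p)^2y'=p^2y$. It has tridegree $(2,1,1)$ in $(p,y,y')$. The involution that exchanges $c_1$ and $c_2$ extends to $S$.

Define $(Z_1,W_1)=(y,1)$ and
\begin{equation}
\label{eqn:recursion}
Z_{k+1}=yZ_k^2(Z_k-pW_k),\qquad W_{k+1}=W_k^2\big((3-2p)Z_k+(p-2)W_k\big).
\end{equation}
We homogenize the initial pair to bidegree $(0,1)$ in $(p,y)$, and the coefficients of the recursion to bidegree $(1,1)$. Then $Z_k$ and $W_k$ have bidegree
$$(u_k,v_k)=\Big(\frac{3^{k-1}-1}2,\ \frac{3^k-1}2\Big).$$
Consider
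$$E_k=Z_k-W_k,\qquad G_k=(3-2p)Z_k-p(2-p)W_k,$$
of bidegrees $(u_k,v_k)$ and $(u_k+2,v_k)$. On $U$ they define the conditions $f^k(c_1)=c_1$ and $f^k(c_1)=c_2$. For $k,l\geq1$ we study two systems of equations on $S$:
\begin{align}
E_k(p,y)&=E_l(p',y')=0,\label{eqn:EE}\\
G_k(p,y)&=G_l(p',y')=0.\label{eqn:GG}
\end{align}

\begin{lem}
\label{lem:where}
Every solution of \eqref{eqn:EE} or \eqref{eqn:GG} in $S\setminus U$ satisfies $p=1$ and $y^{2^q-1}=1$ for some $q\geq1$.
\end{lem}

\begin{proof}
If $y=0$, then $Z_k=0$, and $W_k\neq0$ unless $p=2$. So a zero of $E_k$ or $G_k$ with $y=0$ has $p\in\{0,2\}$. In the same way, a zero with $y=\infty$ has $p\in\{\frac32,\infty\}$. In both cases the equation of $S$ gives $y'=y$, while $p\mapsto p'$ exchanges these two sets. Hence the second equation of the system fails. By symmetry, every solution has $y,y'\in\CC^*$, and therefore $p\neq0,\frac32$.

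Suppose that $p=2$, so that $p'=\infty$ and $y'=4y$. At $(p,y)$ the recursion \eqref{eqn:recursion} has the common factor $Z_k$ and reduces to the map $yz(2-z)$. At $(p',y')$ it has the common factor $W_k$ and reduces to the map $y'z^2/(2z-1)$. Each of these quadratic maps has one fixed critical point, and its other critical point is $1$.

The first equation of either system forces the orbit of $1$ under the first map to return to $1$ or to reach the fixed point $0$. The second equation forces the orbit of $1$ under the second map to return to $1$ or to reach the fixed point $\infty$. So both maps have finite critical orbits. But these two fixed points have multipliers $2y$ and $1/(2y)$, which contradicts Lemma~\ref{lem:fatou}. The case $p=\infty$ is symmetric.

There remains $p=1$. Here the recursion has the common factor $Z_k-W_k$ and reduces to $yz^2$. The orbit of $1$ under this map consists of the points $y^{2^j-1}$. If it does not return to $1$, then $E_k$ and $G_k$ are nonzero.
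\end{proof}

We say that a point $(p,y)=(1,y_0)$ has \emph{type} $q$ if $1$ has exact period $q$ under $y_0z^2$. The type divides $k$ exactly when $y_0^{2^k-1}=1$, so there are $\theta(q)$ points of type $q$. Near these points $S$ is smooth, with coordinates $(p,y)$.

We compute the multiplicities there using a rescaling limit in the sense of \cite{Ki}. This device goes back to work on quadratic maps (see \cite{Ep,KR}).

\begin{lem}
\label{lem:mult}
At a point of type $q$, each of the systems \eqref{eqn:EE} and \eqref{eqn:GG} has intersection multiplicity $e_q(k)\,e_q(l)$.
\end{lem}

\begin{proof}
Approach the point along the line $p=1+as$, $y=y_0(1+bs)$, where $(a,b)\neq(0,0)$ and $s\to0$. For $z$ bounded and away from $1$, formula \eqref{eqn:family} gives
$$f(z)=y_0z^2\big(1+(b+2a)s+O(s^2)\big).$$
For $z=1+\zeta s+O(s^2)$ with $\zeta\neq a$, the denominator in \eqref{eqn:family} is $(\zeta-a)s+O(s^2)$, and
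$$f(z)=y_0\Big(1+\Big(b+2a+2\zeta+\frac{2a^2}{\zeta-a}\Big)s+O(s^2)\Big).$$
Composing $q$ steps, we obtain $f^q(z)=1+R(\zeta)s+O(s^2)$, where
$$R(\zeta)=R_{a,b}(\zeta)=2^q\Big(\zeta+\frac{a^2}{\zeta-a}\Big)+(2^q-1)(b+2a).$$
For $a=0$ the fraction is omitted, and the formula then holds for $\zeta=0$ as well. Consequently
$$Z_{jq}/W_{jq}=1+R^j(0)s+O(s^2),$$
provided that $R^i(0)\neq a$ for $0<i<j$.

Call the direction $(a:b)$ \emph{regular} for $E_k$ if $R^j(0)\neq a$ for $0<j<k/q$, and in addition $R^{k/q}(0)\neq0$ when $q\mid k$. Along a regular direction, the order of vanishing $o_i$ of $W_i$ satisfies $o_1=0$, and for $1\leq i<k$,
$$o_{i+1}=\begin{cases}3o_i+1&\text{if } q\mid i,\\ 3o_i&\text{otherwise.}\end{cases}$$
Hence $E_k=W_k\,(Z_k/W_k-1)$ vanishes to order exactly $e_q(k)$. Since $c_2=1+2as+O(s^2)$, the same holds for $G_k$ if we replace the last condition in the definition of regularity by $R^{k/q}(0)\neq2a$.

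Regularity is an open condition. It holds for $a=0$, where $R^j(0)=(2^{qj}-1)b$. Therefore the curves $E_k=0$ and $G_k=0$ have multiplicity $e_q(k)$ at our point, and their tangent cones contain no regular direction.

The same analysis applies to the second equation of each system. By \eqref{eqn:swap}, our direction is $(a',b')=(-a,b+6a)$ in the coordinates $(p',y')$, and
$$R_{a',b'}(\zeta)=R_{a,b}(\zeta+2a)-2a.$$
So the second equation is governed by the orbit of $2a$ under $R$.

Suppose that a direction is tangent to both curves of one system. Then $a\neq0$. So $R$ is a quadratic map with critical points $0$ and $2a$, and it sends $a$ to the fixed point $\infty$. For \eqref{eqn:EE}, each critical point is periodic or eventually reaches $a$. For \eqref{eqn:GG}, each eventually reaches $a$ or the other critical point. In every case both critical orbits are finite. This contradicts Lemma~\ref{lem:fatou}, since the multiplier of $R$ at $\infty$ is $2^{-q}$.

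The two curves thus have no common tangent, and their intersection multiplicity is the product of their multiplicities \cite[Section 3.3]{Fu}.
\end{proof}

Write $C(k,l)=\sum_q\theta(q)\,e_q(k)\,e_q(l)$ for the total contribution of the boundary.

\begin{prop}
\label{prop:cubic}
Let $k,l\geq1$. The number of points of $U$ with $f^k(c_1)=c_1$ and $f^l(c_2)=c_2$ is
\begin{equation}
\label{eqn:countEE}
2v_kv_l+u_kv_l+u_lv_k-C(k,l).
\end{equation}
The number with $f^k(c_1)=c_2$ and $f^l(c_2)=c_1$ is
\begin{equation}
\label{eqn:countGG}
2\cdot3^{k+l-1}-1+\frac{3^k+3^l}6-C(k,l).
\end{equation}
The number with $c_1=c_2$ and $f^k(c_1)=c_1$ is $v_k$.
\end{prop}

\begin{proof}
An infinitesimal conjugation that fixes $0,1,\infty$ is trivial. So by Lemma~\ref{lem:rigid}, all these solutions in $U$ are isolated and reduced.

On $(\PP^1)^3$, hypersurfaces of tridegrees $(2,1,1)$, $(u_k,v_k,0)$ and $(u_l,0,v_l)$ have intersection number $2v_kv_l+u_kv_l+u_lv_k$. Lemmas~\ref{lem:where} and~\ref{lem:mult} now give \eqref{eqn:countEE}. Replacing $u_k,u_l$ by $u_k+2,u_l+2$ and simplifying gives \eqref{eqn:countGG}.

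Finally, the locus $c_1=c_2$ in $U$ is the line $p=3$. On this line $E_k$ has degree $v_k$ and does not vanish at $y=0$ or $y=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
By Lemma~\ref{lem:polydisk}, we must count the points of $U$ at which $c_1$ and $c_2$ lie on distinct cycles of exact periods $m$ and $n$. For $n\geq2$ we have
$$\sum_{k\mid n}\mu(n/k)\,u_k=\tfrac16\nu_3(n),\qquad \sum_{k\mid n}\mu(n/k)\,v_k=\tfrac12\nu_3(n).$$
Apply M\"obius inversion to \eqref{eqn:countEE} in both variables. The number of points at which $c_1,c_2$ have exact periods $m,n$ is
\begin{equation}
\label{eqn:exact}
\tfrac23\,\nu_3(m)\,\nu_3(n)-\sum_q\theta(q)\,\bar e_q(m)\,\bar e_q(n).
\end{equation}
If $m\neq n$, the two cycles are distinct. This proves (i).

For (ii), let $B(n)$ be the number of points at which $c_1$ and $c_2$ lie on the same cycle of exact period $n$. We count the pairs consisting of a point of $U$ and an integer $0\leq k<n$ such that $f^k(c_1)=c_2$ and $f^{n-k}(c_2)=c_1$. A point whose common cycle has length $h\mid n$ occurs in $n/h$ pairs. So Proposition~\ref{prop:cubic} gives
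\begin{align*}
\sum_{h\mid n}\frac nh\,B(h)
&=v_n+\sum_{k=1}^{n-1}\Big(2\cdot3^{n-1}-1+\frac{3^k+3^{n-k}}6-C(k,n-k)\Big)\\
&=n\,(2\cdot3^{n-1}-1)-\sum_{k=1}^{n-1}C(k,n-k).
\end{align*}
Dividing by $n$ and inverting, we find for $n\geq2$ that
$$B(n)=\tfrac23\,n\,\nu_3(n)-\sum_q\theta(q)\,\gamma_q(n).$$
Subtracting this from \eqref{eqn:exact} proves (ii).

For (iii), note that $0\leq e_q(k)\leq3^{k-q}$, and hence $|\bar e_q(n)|\leq\frac32\cdot3^{n-q}$. For fixed $q$, the ratio $\bar e_q(n)/3^n$ tends to $1/(3(3^q-1))$. Since $\theta(q)\leq2^q$, we may divide \eqref{eqn:exact} by $3^{m+n}$ and pass to the limit term by term. The correction for $m=n$ does not affect the limit, because $0\leq B(n)\leq n3^n$.
\end{proof}

\end{document}
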